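\documentclass[12pt]{amsart}
\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,esint}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hn}{\mathcal{H}^{n}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}

\title[Poincar\'e Inequalities and Lipschitz Graphs]{On Rectifiable Sets with a Poincar\'e Inequality and No Big Pieces of Lipschitz Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
How much of the shape of a set is determined by the analysis it supports? Azzam proved that an $n$-Ahlfors regular subset of Euclidean space with a $(1,n)$-Poincar\'e inequality is uniformly rectifiable. The classical connectivity hypotheses give more, namely big pieces of Lipschitz graphs. We prove that the Poincar\'e inequality does not, in every dimension $n\geq2$ and every positive codimension. For each $\epsilon>0$ we construct an $n$-Ahlfors regular subset of $\R^{n+1}$, of diameter about $1$, that satisfies the $(1,1)$-Poincar\'e inequality with constants independent of $\epsilon$, has all its Jones numbers at most $\epsilon$, and projects onto every hyperplane with measure at most $\epsilon$. These sets are also linearly connected up to dimension $n-2$. This is sharp: linear connectivity up to dimension $n-1$ brings the Lipschitz graphs back.
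\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Lipschitz graphs have served as the basic model for analysis on rough sets since Calder\'on's work on the Cauchy integral. Many estimates pass from graphs to any Ahlfors regular set that has \emph{big pieces of Lipschitz graphs}. This means that in each ball, a fixed fraction of the set lies on a graph of fixed slope (see \cite{Da,DJ}; precise definitions are in Section \ref{Pre}). David and Semmes \cite{DS1} developed the theory of the larger class of \emph{uniformly rectifiable} sets, where graphs are replaced by Lipschitz images. An example of Hrycak, described in \cite{AS}, shows that the two classes differ. The difference is detected by orthogonal projections:

\begin{theorem}[see \cite{DS2}]\label{thDS}
A uniformly rectifiable set has big pieces of Lipschitz graphs if and only if it has big projections.
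\end{theorem}

Orponen \cite{Or} later characterized big pieces of Lipschitz graphs by projections alone. Hrycak's set is badly disconnected, and the classical results suggest that connectivity rules out its behavior. An Ahlfors regular set has big pieces of Lipschitz graphs if it is a connected set of dimension one, if it separates two large balls at every location and scale \cite{DJ}, if it is linked with spheres of the complementary dimension \cite{Da}, or if it is Reifenberg flat \cite{DT}. The same is true of Semmes' chord-arc surfaces with small constant \cite{Se1}.

The analytic form of connectivity is the Poincar\'e inequality \cite{HeK,Se2}. Merhej showed that it can take over the role of Reifenberg flatness in parametrization problems. If $M\subset\R^{n+1}$ is rectifiable with unit normal $\nu$, let $\alpha(x,r)$ be the $L^2$ mean oscillation of $\nu$ on $M\cap B_r(x)$.

\begin{theorem}[see \cite{M1}]\label{thM}
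Let $M\subset B_1(0)\subset\R^{n+1}$ be an $n$-Ahlfors regular rectifiable set through the origin that satisfies a $(1,2)$-Poincar\'e inequality. There is $\epsilon_0>0$, depending only on $n$ and on the regularity and Poincar\'e constants, with the following property. If
\[
\int_0^1\alpha(x,r)^2\,\frac{dr}{r}<\epsilon_0^2\qquad\text{for } x\in M\cap B_{10^{-3}}(0),
\]
then $M\cap B_{10^{-3}}(0)$ lies in a bi-Lipschitz image of an $n$-plane.
\end{theorem}

Higher codimension is treated in \cite{M2}. Azzam then found that the Poincar\'e inequality has strong consequences with no assumption on the normal.

\begin{theorem}[see \cite{Az}]\label{thA}
Let $2\leq n<N$. Every $n$-Ahlfors regular subset of $\R^N$ that satisfies a $(1,n)$-Poincar\'e inequality is uniformly rectifiable.
\end{theorem}

In the other direction, Hyde, Villa and Violo \cite{HVV} proved that every uniformly rectifiable set is contained in a set with a Poincar\'e inequality.

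These results leave a basic question about the geometry that the inequality encodes. Does it produce Lipschitz graphs, as the topological hypotheses above do? If not in general, does it do so for sets that are very close to planes at all scales? We know of no earlier result that decides either question. Our main theorem answers both in the negative, even for the strongest form of the inequality.

\begin{theorem}\label{main}
Let $n\geq2$. There is a constant $C=C(n)$ such that for every $\epsilon>0$ there is a compact rectifiable set $M\subset\R^{n+1}$, with $1\leq\diam M\leq C$, that has the following properties.
\begin{enumerate}
\item $M$ is $n$-Ahlfors regular with constant $C$.
\item $M$ satisfies the $(1,1)$-Poincar\'e inequality with constant and dilation $C$.
\item $\beta_\infty(x,r)\leq\epsilon$ for all $x\in M$ and $r>0$.
\item $M$ is linearly $(n-2)$-connected with constant $C$.
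\item $\Hn(\pi(M))\leq\epsilon$ for every orthogonal projection $\pi$ onto a hyperplane.
\end{enumerate}
In particular, $\Hn(M\cap\Gamma)\leq\epsilon\sqrt{1+b^2}$ for every $b$-Lipschitz graph $\Gamma$ over any hyperplane.
\end{theorem}

The constant $C$ does not depend on $\epsilon$. So, as in Theorem \ref{thM}, the flatness parameter may be as small as we like compared with the regularity and Poincar\'e constants. The examples can be assembled into a single set.

\begin{theorem}\label{single}
Let $2\leq n<N$ and $\epsilon>0$. There is a closed unbounded set in $\R^N$ that satisfies items \textup{(1)--(4)} of Theorem \ref{main}, with $C=C(n)$, and has neither big projections nor big pieces of Lipschitz graphs.
\end{theorem}

Thus the conclusion of Theorem \ref{thA} cannot be improved to big pieces of Lipschitz graphs. No pair of dimensions is left open. The case $n=N$ is trivial, and for $n=1$ the Poincar\'e inequality forces connectedness and hence gives the graphs. The degree of connectivity in item (4) is also the best possible, as a standard degree argument shows:

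\begin{proposition}\label{sharp}
Let $2\leq n<N$, and let $M\subset\R^N$ be an $n$-Ahlfors regular set with a $(1,n)$-Poincar\'e inequality. If $M$ is linearly $(n-1)$-connected, then it has big pieces of Lipschitz graphs.
\end{proposition}

Let us describe the construction. We begin with the cylinder over a very flat snowflake curve, stopped when its length has doubled. On a fixed fraction of the curve, the direction of the approximating polygons passes through every angle. The corresponding strips of the cylinder have small projections. This is the Venetian blind principle of Besicovitch, which also underlies Hrycak's example. We keep these strips. We perforate almost all of the rest until only a thin grid of tiny cubes remains, and we repeat the construction in each of these cubes.

The difficulty is that each generation could cost a fixed factor in the Poincar\'e constant. To prevent this, we turn each copy by a right angle, so that its strips run across the strips of its parent. The parent can then be crossed in every direction by many curves that use only two generations, and no loss accumulates. The use of such curve families goes back to Semmes \cite{Se2}. For earlier perforated sets with Poincar\'e inequalities, see \cite{MTW,M2,EG}.

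Here is how the paper is arranged. Section \ref{Pre} contains definitions and standard tools, and Section \ref{Snow} treats the snowflake curve. In Section \ref{Con} we build $M$ and estimate its projections. Section \ref{Loc} describes $M$ inside an arbitrary ball and gives items (1), (3) and (4). In Section \ref{PI} we prove the Poincar\'e inequality and complete the proofs of Theorems \ref{main} and \ref{single}. Proposition \ref{sharp} is proved in Section \ref{Top}.

\section{Preliminaries}\label{Pre}

We write $B_r(x)$ for open balls, $|E|$ for Lebesgue measure, and $\mu$ for the restriction of $\Hn$ to the set under discussion. Except in Section \ref{Top}, the letters $C$ and $c$ stand for positive constants that depend only on $n$. Cubes and boxes in $\R^n$ have sides parallel to the axes, and are closed unless we say otherwise. In the following definitions $M\subset\R^N$ is closed.

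\begin{definition}
$M$ is \emph{$n$-Ahlfors regular} with constant $C_M$ if $C_M^{-1}r^n\leq\mu(B_r(x))\leq C_Mr^n$ for $x\in M$ and $0<r\leq\diam M$.
\end{definition}

\begin{definition}
$M$ satisfies the \emph{$(1,p)$-Poincar\'e inequality} with constant $C_P$ and dilation $\lambda$ if, for all Lipschitz functions $u$ on $\R^N$, all $x\in M$ and all $r>0$,
\begin{equation}\label{eqP}
\fint_{B_r(x)}|u-u_{x,r}|\,d\mu\leq C_P\,r\left(\fint_{B_{\lambda r}(x)}(\Lip u)^p\,d\mu\right)^{1/p}.
\end{equation}
Here $u_{x,r}$ is the $\mu$-average of $u$ over $B_r(x)$, and $\Lip u(y)=\limsup_{M\ni z\to y}\frac{|u(z)-u(y)|}{|z-y|}$.
\end{definition}

The case $p=1$ implies all the others. For Ahlfors regular sets, \eqref{eqP} is equivalent to the version with upper gradients \cite{Ke}. Our sets are bi-Lipschitz surfaces near almost every point, so on them $\Lip u$ agrees almost everywhere with the length of the tangential gradient used in \cite{M1}. The dilation is fixed to be $2$ in \cite{M1}; we allow any constant, as in \cite{Az}.

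\begin{definition}
The \emph{Jones number} $\beta_\infty(x,r)$ is the infimum, over $n$-planes $V$ through $x$, of $r^{-1}\sup\{\dist(y,V):y\in M\cap B_r(x)\}$.
\end{definition}

\begin{definition}
An $n$-Ahlfors regular set $M$ has \emph{big pieces of Lipschitz graphs} if there are $\theta,b>0$ such that, for $x\in M$ and $0<r\leq\diam M$, some $b$-Lipschitz graph $\Gamma$ over some $n$-plane satisfies $\mu(\Gamma\cap B_r(x))\geq\theta r^n$. It is \emph{uniformly rectifiable} if this holds with $\Gamma$ a $b$-Lipschitz image of a ball of radius $r$ in $\R^n$. It has \emph{big projections} if, for all such $x$ and $r$, some orthogonal projection of $M\cap B_r(x)$ onto an $n$-plane has measure at least $\theta r^n$.
\end{definition}

\begin{definition}
$M$ is \emph{linearly $k$-connected} with constant $\lambda$ if the following holds for $0\leq j\leq k$, $x\in M$ and $0<r\leq\lambda^{-1}\diam M$. Every continuous map of the sphere $S^j$ into $M\cap B_r(x)$ extends to a continuous map of the closed $(j+1)$-ball into $M\cap B_{\lambda r}(x)$.
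\end{definition}

We use the Euclidean Poincar\'e and trace inequalities. If $v$ is Lipschitz on a cube $Q\subset\R^d$ of side $\ell$, where $1\leq d\leq n$, and $v_Q$ is its average, then
\begin{equation}\label{trace}
\frac1\ell\int_Q|v-v_Q|+\int_{\partial Q}|v-v_Q|\,d\mathcal H^{d-1}\leq C\int_Q|\nabla v|.
\end{equation}
Two cubes $R,R'$ of a grid are \emph{neighbors}, written $R\sim R'$, if they share an $(n-1)$-dimensional face. A union of grid cubes is \emph{face-connected} if any two of its cubes are joined in it by a chain of neighbors. If $\Omega\subset\R^n$ is a face-connected union of at most $2^n$ grid cubes of side $\rho$, then \eqref{trace} gives
\begin{equation}\label{cont}
\inf_{\xi\in\R}\int_\Omega|v-\xi|\leq C\rho\int_\Omega|\nabla v|.
\end{equation}
This extends to functions of bounded variation. Suppose that $\Omega$ is subdivided into cubes $R$ of side $\sigma$. For the function equal to a constant $c_R$ on each $R$, we get
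\begin{equation}\label{disc}
\inf_{\xi\in\R}\sum_{R\subset\Omega}\sigma^n|c_R-\xi|\leq C\rho\,\sigma^{n-1}\sum_{\substack{R,R'\subset\Omega\\ R\sim R'}}|c_R-c_{R'}|.
\end{equation}

We also need a fact from topology.

\begin{lemma}\label{topo}
Let $\Omega\subset\R^n$ be compact and star-shaped. Let $H_1,H_2,\dots$ be open boxes whose closures are pairwise disjoint and lie in $\Omega$, with $\diam H_i\to0$ if there are infinitely many. If $j\leq n-2$, then every continuous map of $S^j$ into $\Omega\setminus\bigcup_iH_i$ extends to a continuous map of the closed $(j+1)$-ball into the same set.
\end{lemma}

\begin{proof}
First take an extension $f$ with values in $\Omega$. The compact set $f^{-1}(\overline{H_i})$ has dimension at most $n-1$, and $\partial H_i$ is an $(n-1)$-sphere. Hence the restriction of $f$ to $f^{-1}(\partial H_i)$ extends to a continuous map $f^{-1}(\overline{H_i})\to\partial H_i$, by \cite[Theorem VI.4]{HW}. Replace $f$ by this map on $f^{-1}(H_i)$, for every $i$. The values on $S^j$ do not change. Since $\diam H_i\to0$, the new map is a uniform limit of continuous maps.
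\end{proof}

\section{A Snowflake Digression}\label{Snow}

This section concerns a planar curve and is independent of the rest. Fix a large integer $m$, and define $\delta>0$ by
\[
(1+\delta^2)^{m/2}=2.
\]
Then $m\delta^2\to2\log2$ as $m\to\infty$. An \emph{interval of order $j$} is a dyadic subinterval of $[0,1]$ of length $2^{-j}$. Let $r_k$ equal $1$ on the left half and $-1$ on the right half of each interval of order $k-1$. For $0\leq a\leq\delta$ and $0\leq j\leq m$, set
\[
w_j^a=\prod_{k=1}^j\big(1+i(-1)^{k-1}a\,r_k\big),\qquad\gamma_j^a(t)=\int_0^tw_j^a,\qquad\gamma^a=\gamma^a_m.
\]
The function $w^a_j$ is constant on each interval of order $j$. Its modulus is a constant in $[1,2]$, and its argument is
\[
\theta_j^a=(\arctan a)\sum_{k=1}^j(-1)^{k-1}r_k.
\]
So $\gamma^a$ is the $m$-th stage of a von Koch curve with small angle.

\begin{lemma}\label{curve}
Let $0\leq a,a'\leq\delta$.
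\begin{enumerate}
\item $\gamma^a(0)=0$, $\gamma^a(1)=1$, and $|\gamma^a-\gamma^a_j|\leq2a2^{-j}$.
\item $|\gamma^a-\gamma^{a'}|\leq4|a-a'|$.
\item For every interval $I\subset[0,1]$ there is $w\in\mathbb C$, with $1\leq|w|\leq2$, such that
\[
|\gamma^a(t)-\gamma^a(t')-w(t-t')|\leq16a|I|\qquad\text{for }t,t'\in I.
\]
If $I$ contains $0$ or $1$, then $w$ can be taken real and positive.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $w_k^a-w_{k-1}^a=\pm i a\,r_kw^a_{k-1}$ has integral zero on each interval of order $k-1$. So $\gamma^a_k-\gamma^a_{k-1}$ vanishes at the endpoints of these intervals and is bounded by $2a2^{-k}$. This gives (1).

The derivative of $w_m^a$ with respect to $a$ is a sum of $m$ terms, one for each factor. The $k$-th term is bounded by $2$. It has integral zero on each interval of order $k-1$, because the $r_l$ are independent and have mean zero. So its primitive is bounded by $2\cdot2^{1-k}$. Summing over $k$ gives (2).

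For (3), consider two adjacent intervals of order $j$. There is $l\leq j$ such that $r_k$ agrees on them for $k<l$, jumps by $-2$ for $k=l$, and jumps by $2$ for $l<k\leq j$. Because of the alternating signs, $\theta_j^a$ jumps by at most $4a$, and $w_j^a$ by at most $8a$. Similarly, $|\theta_j^a|\leq a$ on the first and last intervals of order $j$.

Take the largest $j\leq m$ with $2^{-j}\geq|I|$. Then $I$ is covered by one interval of order $j$ or by two adjacent ones. Let $w$ be the value of $w_j^a$ on one of them. The required estimate holds for $\gamma_j^a$ with error $8a|I|$. If $j=m$ we are done, and otherwise $|\gamma^a-\gamma_j^a|\leq4a|I|$ by (1). If $I$ contains $0$ or $1$, it lies in the first or last interval of order $j$, and we may use $|w|$ in place of $w$.
\end{proof}

Let $K$ be the union of the closed intervals of order $m$ on which $\theta_m^\delta\geq\pi$.

\begin{lemma}\label{blind}
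If $m$ is large, then $|K|$ is bounded below by a positive absolute constant. For every unit vector $e\in\R^2=\mathbb C$, the set $\{\langle\gamma^\delta(t),e\rangle:t\in K\}$ has length at most $6\delta$.
\end{lemma}

\begin{proof}
By the central limit theorem, the distribution of $\theta^\delta_m$ tends to a centered Gaussian of variance $2\log2$. So $|K|$ has a positive limit.

Let $\psi\in[0,\pi)$ be the direction perpendicular to $e$. On an interval of order $m$ in $K$, the sequence $\theta_0^\delta,\dots,\theta_m^\delta$ goes from $0$ to at least $\pi$ in steps of size at most $\delta$. So there is a first $j$ with $|\theta_j^\delta-\psi|\leq\delta$. This covers $K$ by non-overlapping intervals $I$, of various orders $j$, on which $|\langle w_j^\delta,e\rangle|\leq2\delta$. By Lemma \ref{curve}(1), the function $\langle\gamma^\delta,e\rangle$ oscillates by at most $2\delta|I|+4\delta|I|$ on $I$. Now sum over $I$.
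\end{proof}

\section{$M$ has small projections}\label{Con}

There are three steps in the construction. We bend the unit cube along the snowflake, we mark the places to be perforated, and we iterate. The only parameter is $m$, which is always assumed large in terms of $n$.

Identify $\R^n$ with $\R^n\times\{0\}\subset\R^{n+1}$, and let $\bar x$ be the projection of $x$ onto $\R^n$. Put $J=[0,1]^{n-1}$ and $Q_0=[0,1]\times J$. Points of $Q_0$ are written $p=(t,y)$ with $y=(y_2,\dots,y_n)$. Set
\[
\eta=\sqrt\delta,\qquad a(y)=\min\{\delta,\ \eta\dist(y,\partial J)\},
\]
and define
\[
F(t,y)=\big(\operatorname{Re}\gamma^{a(y)}(t),\ y,\ \operatorname{Im}\gamma^{a(y)}(t)\big)\in\R^{n+1}.
\]

\begin{lemma}\label{Flem}
There is a constant $C_1\geq1$ such that, with $h=2C_1\eta\leq\frac12$, the following hold for $p,q\in Q_0$.
\begin{enumerate}
\item $F$ is the identity on $\partial Q_0$, $|F(p)-p|\leq2\delta$, and $\frac12|p-q|\leq|F(p)-F(q)|\leq3|p-q|$.
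\item For every cube $Q\subset Q_0$, the set $F(Q)$ lies within $C\eta\diam Q$ of a hyperplane.
\item The point $x=F(p)$ satisfies $\bar x\in Q_0$ and
\[
\dist(\bar x,\partial Q_0)\geq\tfrac12\dist(p,\partial Q_0),\qquad|x_{n+1}|\leq\tfrac h2\dist(\bar x,\partial Q_0).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The first two claims in (1) follow from Lemma \ref{curve}(1). Let $I\subset[0,1]$ be an interval and $J'\subset J$ a segment or a cube. By Lemma \ref{curve}(2) and (3), on $I\times J'$ the map $F$ is within $C\eta\diam(I\times J')$ of an affine map whose linear part is $(t,y)\mapsto(t\operatorname{Re}w,\,y,\,t\operatorname{Im}w)$, with $1\leq|w|\leq2$. This gives (2) and the rest of (1).

Lemma \ref{curve}(3), applied to $[0,t]$ and to $[t,1]$, gives
\[
t/2\leq\operatorname{Re}\gamma^a(t)\leq1-(1-t)/2,\qquad|\operatorname{Im}\gamma^a(t)|\leq16a\min\{t,1-t\}.
\]
Since $a(y)\leq\eta\dist(y,\partial J)$, item (3) follows.
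\end{proof}

A \emph{facet} is a box $I\times[\eta,1-\eta]^{n-1}$, where $I$ is an interval of order $m$ not contained in $K$. On a facet $a(y)=\delta$ and $F$ is affine. There we have $\partial F/\partial y_j=e_j$ and $\partial F/\partial t=2\tau$, where $\tau$ is a unit vector in the span of $e_1$ and $e_{n+1}$.

Let $\sigma$ be the largest power of $2$ with $2^m\sqrt\sigma\leq\eta$, and set
\[
\kappa=8n,\qquad s=\sigma/\kappa.
\]
For $m$ large, $\sqrt\sigma$ exceeds any fixed multiple of $\sigma$. Dyadic cubes of side $\sigma$ are called \emph{$\sigma$-cubes}. A $\sigma$-cube is \emph{marked} if its $\sqrt\sigma$-neighborhood lies in a facet. In particular, the $\sigma$-cubes in $K\times J$ are unmarked.

If $R$ is marked, then $F(R)$ is a flat rectangular box with one side $2\sigma$ and the other sides $\sigma$. Cut it into $2\kappa^n$ cubes of side $s$. Those that touch the boundary of $F(R)$ are the \emph{tiles} of $R$. What remains of $F(R)$ is a relatively open box, the \emph{hole} of $R$. Each marked cube has at most $4n\kappa^{n-1}$ tiles, so the total number $\mathcal N$ of tiles satisfies
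\begin{equation}\label{sub}
\mathcal Ns^n\leq4n/\kappa=\tfrac12.
\end{equation}

For each tile $P$, let $f_P$ be the similarity of $\R^{n+1}$, of ratio $s$, with $f_P(Q_0)=P$ and with orthogonal part
\begin{equation}\label{turn}
e_1\mapsto e_2,\qquad e_2\mapsto\tau,\qquad e_j\mapsto e_j\ \ (3\leq j\leq n),\qquad e_{n+1}\mapsto\tau^\perp.
\end{equation}
Here $\tau^\perp$ is a unit normal to the image of the facet, chosen once for each facet. Thus the maps $f_P$ coming from one facet differ by translations. The exchange of the first two directions in \eqref{turn} is the right angle turn mentioned in the introduction.

The whole construction takes place in the thin lens
\[
L=\{x\in\R^{n+1}:\ \bar x\in Q_0,\ |x_{n+1}|\leq h\dist(\bar x,\partial Q_0)\}.
\]

\begin{lemma}\label{lens}
Let $P$ be a tile. Then $f_P(L)\subset L\setminus\partial Q_0$. The set $f_P(L)\setminus\partial P$ meets neither $F(Q_0)\setminus P$ nor $f_{P'}(L)$ for any other tile $P'$.
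\end{lemma}

\begin{proof}
A point $x'\in f_P(L)$ is within $hs/2$ of some $x\in P$. By Lemma \ref{Flem}(3), $d=\dist(\bar x,\partial Q_0)\geq\sqrt\sigma/2\geq2s$. Therefore
\[
|x'_{n+1}|\leq hd/2+hs/2\leq h(d-hs/2)\leq h\dist(\bar x',\partial Q_0),
\]
which proves the first claim.

By Lemma \ref{Flem}(1), the points of $F(Q_0)$ and the tiles that are within distance $\sigma$ of $P$ all lie in the image of the same facet. Project orthogonally onto the hyperplane containing that image. Then $f_P(L)\setminus\partial P$ goes into the relative interior of $P$, while the nearby parts of the other sets do not.
\end{proof}

\begin{lemma}\label{Phi}
There is a continuous injective map $\Phi:Q_0\to L$, equal to the identity on $\partial Q_0$, such that
\begin{equation}\label{fix}
\Phi=f_P\circ\Phi\circ f_P^{-1}\circ F\ \text{ on }F^{-1}(P)\text{ for each tile }P,\qquad\Phi=F\ \text{ elsewhere.}
\end{equation}
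Moreover, $|\Phi-F|\leq hs$.
\end{lemma}

\begin{proof}
Consider the complete metric space of continuous maps $Q_0\to L$ that are the identity on $\partial Q_0$. By Lemmas \ref{Flem} and \ref{lens}, the right side of \eqref{fix} defines a contraction of this space with ratio $s$. Let $\Phi$ be its fixed point. We have
\[
\|\Phi-F\|_\infty\leq s\|\Phi-\mathrm{id}\|_\infty\leq s\big(\|\Phi-F\|_\infty+2\delta\big),
\]
so $\|\Phi-F\|_\infty\leq4\delta s\leq hs$. The same two lemmas show that $\Phi$ maps the interior of $Q_0$ into $L\setminus\partial Q_0$.

Suppose that $\Phi$ identifies two distinct points. Choose such a pair $p,q$ for which $|p-q|$ is more than half of the supremum over all such pairs. If both lie in one set $F^{-1}(P)$, then their images under $f_P^{-1}\circ F$ form another such pair, at distance at least $|p-q|/s$. This is impossible. If neither lies in the interior of a set $F^{-1}(P)$, then $F(p)=F(q)$, which is also impossible. So we may assume that $p$ is interior to $F^{-1}(P)$ and $q\notin F^{-1}(P)$. Then $\Phi(p)\in f_P(L)\setminus\partial P$, and Lemma \ref{lens} gives $\Phi(p)\neq\Phi(q)$.
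\end{proof}

The map $F^{-1}\circ f_P$ is an affine contraction of $Q_0$ onto a box. The \emph{gaps} are the preimages of the holes under $F$, together with their images under all finite compositions of these contractions. They are open boxes with pairwise disjoint closures, and their diameters tend to zero. The closure of each gap lies in the interior of a marked cube. We define
\[
M=\Phi\big(Q_0\setminus\textstyle\bigcup\text{gaps}\big).
\]
This is a compact subset of $L$ that contains $\partial Q_0$.

Let $T_0$ be the image under $F$ of the union of the unmarked $\sigma$-cubes, and let $T_{k+1}=\bigcup_Pf_P(T_k)$. By \eqref{fix},
\begin{equation}\label{self}
M=T_0\cup\bigcup_Pf_P(M).
\end{equation}
As $\Phi$ is injective, the sets on the right overlap only in boundaries of tiles. Hence the $\mathcal N^k$ copies of $T_0$ that form $T_k$, for $k\geq0$, have pairwise intersections of $\Hn$-measure zero. For each $k$, the set $M\setminus\bigcup_jT_j$ is covered by $\mathcal N^k$ sets of diameter $Cs^k$, so it has $\Hn$-measure zero by \eqref{sub}. In particular, $M$ is rectifiable.

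\begin{proposition}\label{proj}
We have $c\leq\Hn(M)\leq C$, and $\Hn(\pi(M))\leq C\eta$ for every orthogonal projection $\pi$ onto a hyperplane.
\end{proposition}

\begin{proof}
Since $F(K\times J)\subset T_0\subset F(Q_0)$, we have $c\leq\Hn(T_0)\leq C$. By \eqref{sub}, $\Hn(M)\leq2\Hn(T_0)$. In the same way, since the $f_P$ are similarities,
\[
\sup_\pi\Hn(\pi(M))\leq\sum_{k\geq0}(\mathcal Ns^n)^k\sup_\pi\Hn(\pi(T_0))\leq2\sup_\pi\Hn(\pi(T_0)).
\]
Let $W=K\times[\eta,1-\eta]^{n-1}$. The part of the unmarked cubes outside $W$ has measure at most $C\eta+C2^m\sqrt\sigma\leq C\eta$. So it is enough to estimate $\pi(F(W))$.

The range of $\pi$ contains a unit vector $e$ in the span of $e_1$ and $e_{n+1}$. By Lemma \ref{blind}, the $e$-coordinates of the points of $F(W)$ form a set of length at most $6\delta$. The other coordinates are bounded. Hence $\Hn(\pi(F(W)))\leq C\delta$.
\end{proof}

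\section{The shape of $M$ in a ball}\label{Loc}

A small ball may meet several tiles, a hole, and a part of $T_0$ at once. To treat all positions together, we introduce a class of sets that is stable under magnification.

Call the unit cubes of the integer lattice in $\R^n$ \emph{cells}. A \emph{pattern} labels each cell as \emph{flat}, \emph{active} or \emph{void}, subject to one of two rules:
\begin{enumerate}
\item[(a)] the void cells form a union of pairwise disjoint closed boxes, or
\item[(b)] exactly one cell is not void.
\end{enumerate}
Let $D$ be the union of the cells that are not void. The \emph{pattern set} $Z$ is obtained from $D$ by replacing each active cell with the corresponding translate of $M$. For example, $M$ is a pattern set of type (b).

We transfer $F$, $\Phi$, the marked cubes, the tiles and the gaps to each active cell by translation. On the other cells, $F$ and $\Phi$ are the identity and no cube is marked. The lenses over different cells meet only in the boundaries of the cells, so $\Phi$ is a homeomorphism of $\R^n$ onto its image. For $\Omega\subset D$, put
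\[
Z_\Omega=Z\cap\Phi(\Omega)=\Phi\big(\Omega\setminus\textstyle\bigcup\text{gaps}\big).
\]
If $R\subset D$ is a $\sigma$-cube, then $Z_R=F(R)$ when $R$ is unmarked. When $R$ is marked, $Z_R$ is the union of the sets $f_P(M)$ over its tiles. The sets $Z_R$ overlap in null sets, and Proposition \ref{proj} gives
\begin{equation}\label{mass}
c\,\sigma^n\leq\mu(Z_R)\leq C\sigma^n.
\end{equation}

\begin{lemma}\label{zoom}
For every pattern, $\frac13|p-q|\leq|F(p)-F(q)|\leq3|p-q|$ on $\R^n$. If $R$ is marked, there are a pattern set $Z'$ and a similarity $f$ of ratio $s$ such that $Z$ and $f(Z')$ coincide within distance $\sqrt\sigma/10$ of $F(R)$.
\end{lemma}

\begin{proof}
By Lemma \ref{Flem}(1), we only need the lower bound for $p$ and $q$ in different cells. Let $x=F(p)$ and $x'=F(q)$. On the segment from $\bar x$ to $\bar x'$, let $p_1$ be the first point in the boundary of the cell of $p$, and $q_1$ the last point in the boundary of the cell of $q$. Then $\bar x,p_1,q_1,\bar x'$ occur in this order. By Lemma \ref{Flem},
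\[
|p-p_1|\leq2|x-p_1|\leq2(1+h)|\bar x-p_1|\leq3|\bar x-p_1|,
\]
and similarly for $q$. Thus $|p-q|\leq3|\bar x-\bar x'|\leq3|x-x'|$.

Now let $R$ be marked. Since $|\Phi-F|\leq hs$, a set $Z_{R'}$ can come within $\sqrt\sigma/10$ of $F(R)$ only if $R'$ lies in the same facet as $R$. The hyperplane containing the image of this facet carries a grid of cubes of side $s$. Label the tiles of the facet active, the cubes in its holes void, and all other cubes flat. The closures of the holes are disjoint. So, after applying $f_P^{-1}$ for one tile $P$ of $R$, we have a pattern of type (a). Its set $Z'$ and the map $f=f_P$ are as required.
\end{proof}

Let $\rho\leq1$ be a power of $2$. A \emph{block of size $\rho$} is a nonempty set that is the union of all dyadic cubes of side $\rho$ that lie in $D$ and have a given vertex. A block is star-shaped, and it is also face-connected. Indeed, index the $2^n$ cubes at the vertex by $\{0,1\}^n$. In case (b), those in $D$ form a face of this discrete cube. In case (a), those not in $D$ form a face, or there are none. A face and the complement of a face are both connected.

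\begin{lemma}\label{block}
There is $\Lambda=\Lambda(n)$ with the following property. Let $Z$ be a pattern set, $x\in Z$ and $0<r\leq\frac1{20}$. Then one of the following holds.
\begin{enumerate}
\item[(I)] $r\geq s/20$, and there is a block $\Omega$ of size $\rho$, with $\sigma\leq\rho\leq Cr$, such that
\begin{equation}\label{sand}
Z\cap B_r(x)\subset Z_\Omega\subset B_{\Lambda r}(x).
\end{equation}
\item[(II)] There is a block $\Omega$ of size $\rho\leq Cr$ that meets no marked cube and satisfies \eqref{sand}. In particular, $Z_\Omega=F(\Omega)$.
\item[(III)] $r<s/20$, and inside $B_{\Lambda r}(x)$ the set $Z$ coincides with the image of a pattern set under a similarity of ratio $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p=\Phi^{-1}(x)$. For $x'\in Z\cap B_r(x)$, write $p'=\Phi^{-1}(x')$. By Lemmas \ref{Phi} and \ref{zoom},
\begin{equation}\label{close}
|p'-p|\leq3(r+s).
\end{equation}

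Suppose that $r\geq s/20$. Let $\rho$ be the smallest power of $2$ that is at least $\max\{20r,\sigma\}$. Then $\rho\leq1$, $\rho\leq Cr$ and $3(r+s)<\rho/2$. The block of size $\rho$ at the vertex nearest to $p$ therefore contains every $p'$. Also $\diam Z_\Omega\leq C\rho$, so (I) holds.

Suppose next that $r<s/20$ and that $p$ is at distance more than $2n\sigma$ from all marked cubes. By \eqref{close}, $\Phi=F$ at $p$ and at every $p'$, so in fact $|p'-p|\leq3r$. Let $\rho$ be the smallest power of $2$ that is at least $20r$. Then $\rho\leq\sigma$, and the same choice of block gives (II).

These two cases determine $\Lambda$. In the remaining case, $r<s/20$ and $B_{\Lambda r}(x)$ lies within distance $C\sigma$ of $F(R)$ for a marked cube $R$. Lemma \ref{zoom} gives (III).
\end{proof}

Alternative (III) is an exact rescaling that divides the radius by $s$, so it can occur only finitely many times in a row. \emph{Consequently, a scale invariant statement about $Z\cap B_{\Lambda r}(x)$ needs to be checked only in cases \textup{(I)} and \textup{(II)}.} No constant is lost in this reduction.

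\begin{proposition}\label{geom}
Let $Z$ be a pattern set, $x\in Z$ and $0<r\leq\frac1{20}$. Then:
\begin{enumerate}
\item $cr^n\leq\mu(B_r(x))\leq Cr^n$;
\item $\beta_\infty(x,r)\leq C\eta$;
\item for $j\leq n-2$, every continuous map $S^j\to Z\cap B_r(x)$ extends to a continuous map of the closed ball into $Z\cap B_{\Lambda r}(x)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first treat the upper bound in (1), and items (2) and (3). We may assume that we are in case (I) or (II). Then $\mu(Z_\Omega)\leq C\rho^n$, by \eqref{mass} or by Lemma \ref{zoom}, which gives the upper bound. The set $Z_\Omega$ is homeomorphic to $\Omega$ minus the gaps that it contains. So (3) follows from \eqref{sand} and Lemma \ref{topo}.

For (2), let $p=\Phi^{-1}(x)$. In both cases, $Z\cap B_r(x)$ lies within $C\eta r$ of $F(Q)$, where $Q$ is a cube of side $Cr$ centered at $p$. If $Q$ lies in one cell, we apply Lemma \ref{Flem}(2); for a flat cell there is nothing to prove. Otherwise $x$ is within $Cr$ of the boundary of a cell. Since $M\subset L$, every $x'\in Z\cap B_r(x)$ then has $|x'_{n+1}|\leq Chr$. Translating the approximating hyperplane to pass through $x$ at most doubles the error.

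It remains to prove the lower bound in (1). Flat cells are trivial, so it is enough to show that $\mu(B_r(x))\geq cr^n$ for $Z=M$ and $0<r\leq1$. Let $x\in Z_R$.

If $r\geq10n\sigma$, take a dyadic cube $Q\supset R$ with side between $r/(10n)$ and $r/(5n)$. Then $Z_Q\subset B_r(x)$, and \eqref{mass} gives the bound. If $r<10n\sigma$ and $R$ is unmarked, the set $F(R)\cap B_r(x)$ already has measure at least $cr^n$. If $r<10n\sigma$ and $R$ is marked, then $x\in f_P(M)$ for some tile $P$. When $r\geq s$, the first case, applied to $f_P(M)$ with radius $s$, gives measure at least $cs^n\geq c'r^n$. When $r<s$, we apply $f_P^{-1}$ and start again with radius $r/s$. This happens only finitely many times.
\end{proof}

\section{$M$ satisfies the Poincar\'e inequality}\label{PI}

The proof has three stages. We first control a function on part of $\partial Q_0$, using only the generations $T_0$ and $T_1$. This lets us compare neighboring tiles, and so gives a discrete Poincar\'e inequality on blocks. We then sum over generations.

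Fix a Lipschitz function $u$ on $\R^{n+1}$. Let $g=\Lip u$, computed on the set under discussion, and let $d\omega=g\,d\mu$. Along a Lipschitz curve in the set, the derivative of $u$ is bounded almost everywhere by $g$ times the speed. The function $\Lip u$ can only decrease when we pass to a subset, so estimates proved on $M$ apply to each copy of $M$ inside a larger set.

Let $\mathbf c(u)$ be the average of $u\circ F$ over $K\times J$. Define
\[
A=\{y\in J:\ y_2\in\sigma\mathbb Z+sK\},\qquad E=(K\times\partial J)\cup(\{0,1\}\times A)\subset\partial Q_0.
\]
Then $|A|=|K|/\kappa\geq c$. So $E$ meets every face of $Q_0$ in a set of $\mathcal H^{n-1}$-measure at least $c$. Up to null sets, its parts on opposite faces are translates of each other.

\begin{lemma}\label{contact}
On $M$ we have $\displaystyle\int_E|u-\mathbf c(u)|\,d\mathcal H^{n-1}\leq C\,\omega(T_0\cup T_1)$.
\end{lemma}

\begin{proof}
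For almost every $y\in A$, we build a curve $\Gamma_y\subset T_0\cup T_1$ from $(0,y,0)$ to $(1,y,0)$. In unmarked cubes it follows $t\mapsto F(t,y)$.

In a marked cube $R$, the segment $t\mapsto F(t,y)$ lies within distance $s$ of a face of $F(R)$. It therefore runs through a row of $2\kappa$ tiles. By \eqref{turn} and the definition of $A$, its part in such a tile $P$ is
\[
f_P\big(\{t'\}\times[0,1]\times\{y''\}\big),\qquad\text{where }t'\in K,\ y''\in[0,1]^{n-2}.
\]
We replace this part by
\[
f_P\circ F\big(\{t'\}\times[0,1]\times\{y''\}\big).
\]
The new arc has the same endpoints, because $F$ is the identity on $\partial Q_0$. It lies in $f_P(T_0)\subset T_1$, because $t'\in K$. This defines $\Gamma_y$. Note that $\Gamma_y$ contains $F(t,y)$ for every $t\in K$.

Let $U(y)=\int_{\Gamma_y}g\,d\mathcal H^1$, which bounds the oscillation of $u$ on $\Gamma_y$. In each tile $dy=s^{n-1}\,dt'\,dy''$, and the new arc has speed at most $3s$. Since $F$ is bi-Lipschitz, Fubini's theorem gives
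\[
\int_AU(y)\,dy\leq CG,\qquad\text{where }G=\omega(T_0\cup T_1).
\]

Put $v=u\circ F$. For $t\in K$, let $\bar v(t)$ be the average of $v(t,\cdot)$ over $J$, and let $V(t)=\int_Jg(F(t,y))\,dy$. Then $\int_KV\leq CG$. By \eqref{trace} in dimension $n-1$,
\begin{equation}\label{slice}
\int_J|v(t,y)-\bar v(t)|\,dy+\int_{\partial J}|v(t,\cdot)-\bar v(t)|\,d\mathcal H^{n-2}\leq CV(t).
\end{equation}
For $t,t'\in K$ we have $|v(t,y)-v(t',y)|\leq U(y)$. Averaging over $y\in A$ and using \eqref{slice}, we find
\[
|\bar v(t)-\bar v(t')|\leq C\big(V(t)+V(t')+G\big).
\]
As $|K|\geq c$, it follows that $\int_K|\bar v-\mathbf c(u)|\leq CG$. Hence, by \eqref{slice} again,
\[
\int_{K\times J}|v-\mathbf c(u)|+\int_{K\times\partial J}|u-\mathbf c(u)|\,d\mathcal H^{n-1}\leq CG.
\]
Finally, for $i\in\{0,1\}$ and $t\in K$, we have $|u(i,y,0)-\mathbf c(u)|\leq U(y)+|v(t,y)-\mathbf c(u)|$. Average over $t\in K$ and integrate over $y\in A$.
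\end{proof}

Now let $Z$ be a pattern set. For a tile $P$ of an active cell, put
\[
c_P=\mathbf c(u\circ f_P),\qquad G(P)=\omega\big(f_P(T_0\cup T_1)\big).
\]
If $R\subset D$ is an unmarked $\sigma$-cube, let $c_R$ be the average of $u\circ F$ over $R$, and let $G(R)=\omega(F(R))$. If $R$ is marked, let $c_R=c_P$ for one of its tiles $P$, and let $G(R)$ be the sum of $G(P)$ over all its tiles. In both cases $G(R)\leq\omega(Z_R)$.

\begin{lemma}\label{chain}
If $P$ is a tile of the marked cube $R$, then $|c_P-c_R|\leq C\sigma^{1-n}G(R)$. If $\Omega$ is a block of size $\rho\geq\sigma$, there is $\xi\in\R$ such that
\begin{equation}\label{dPI}
\sum_{R\subset\Omega}\sigma^n|c_R-\xi|\leq C\rho\sum_{R\subset\Omega}G(R).
\end{equation}
\end{lemma}

\begin{proof}
After rescaling, Lemma \ref{contact} says that
\begin{equation}\label{cP}
\int_{f_P(E)}|u-c_P|\,d\mathcal H^{n-1}\leq CG(P).
\end{equation}
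Suppose that two tiles $P,P'$ of one facet share a face. Since $f_P$ and $f_{P'}$ differ by a translation, $f_P(E)$ and $f_{P'}(E)$ have a common subset of measure at least $cs^{n-1}$ in that face. Therefore
\begin{equation}\label{PP}
|c_P-c_{P'}|\leq C\sigma^{1-n}\big(G(P)+G(P')\big).
\end{equation}
The tiles of $R$ are face-connected and there are at most $C$ of them. This proves the first claim.

By \eqref{disc}, the second claim will follow from
\[
|c_R-c_{R'}|\leq C\sigma^{1-n}\big(G(R)+G(R')\big)\qquad\text{for }R\sim R'\text{ in }D.
\]
If both cubes are unmarked, apply \eqref{trace} to $u\circ F$ in each of them. If both are marked, they lie in one facet and have tiles with a common face, so \eqref{PP} and the first claim apply. If only $R$ is marked, then a tile $P$ of $R$ has a face in $F(\partial R')$. On the part of $f_P(E)$ in that face, compare $u$ with $c_P$ by \eqref{cP}, and with $c_{R'}$ by \eqref{trace}. Then use the first claim.
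\end{proof}

\begin{lemma}\label{global}
On $M$ we have $\displaystyle\int_M|u-\mathbf c(u)|\,d\mu\leq C\,\omega(M)$.
\end{lemma}

\begin{proof}
Apply \eqref{dPI} with $Z=M$ and $\Omega=Q_0$. Here $\sum_RG(R)=\omega(T_0\cup T_1\cup T_2)$. The number $\mathbf c(u)$ is the average of $c_R$ over the $\sigma$-cubes in $K\times J$, and $|K|\geq c$. So \eqref{dPI} holds with $\xi=\mathbf c(u)$, at the cost of a larger constant. Use \eqref{trace} on the unmarked cubes, and the first claim of Lemma \ref{chain} on the tiles. By \eqref{self} and the bound $\mu(f_P(M))\leq Cs^n$, we obtain
\begin{equation}\label{rec}
\int_M|u-\mathbf c(u)|\,d\mu\leq C\,\omega(T_0\cup T_1\cup T_2)+\sum_P\int_{f_P(M)}|u-c_P|\,d\mu.
\end{equation}
The last sum has coefficient $1$, and each of its terms is a rescaled copy of the left side. So we can iterate \eqref{rec}. After $l$ steps,
\[
\int_M|u-\mathbf c(u)|\,d\mu\leq C\sum_{k=0}^{l-1}s^k\,\omega(T_k\cup T_{k+1}\cup T_{k+2})+C(\mathcal Ns^n)^l\sup_M|u|.
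\]
Let $l\to\infty$ and use \eqref{sub}.
\end{proof}

\begin{proposition}\label{PIloc}
If $Z$ is a pattern set, $x\in Z$ and $0<r\leq\frac1{20}$, then
\[
\int_{B_r(x)}|u-u_{x,r}|\,d\mu\leq Cr\,\omega(B_{\Lambda r}(x)).
\]
\end{proposition}

\begin{proof}
We may assume that we are in case (I) or (II) of Lemma \ref{block}. By \eqref{sand}, it is enough to find $\xi\in\R$ with
\[
\int_{Z_\Omega}|u-\xi|\,d\mu\leq C\rho\,\omega(Z_\Omega).
\]
In case (II), this is \eqref{cont} for $u\circ F$. In case (I), every $\sigma$-cube $R\subset\Omega$ satisfies
\[
\int_{Z_R}|u-c_R|\,d\mu\leq C\sigma\,\omega(Z_R).
\]
For unmarked $R$, this follows from \eqref{trace}. For marked $R$, it follows from Lemma \ref{global}, applied to each $f_P(M)$, and the first claim of Lemma \ref{chain}. Now sum over $R$, and use \eqref{mass} and \eqref{dPI}.
\end{proof}

We can now prove the main results.

\begin{proof}[Proof of Theorem \ref{main}]
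Choose $m$ so large that the bounds $C\eta$ in Propositions \ref{proj} and \ref{geom} are at most $\epsilon$, and that $40h\leq\epsilon$. Item (5) is Proposition \ref{proj}. For $r\leq\frac1{20}$, items (1)--(4) follow from Propositions \ref{geom} and \ref{PIloc}.

For $r>\frac1{20}$, the ball $B_{Cr}(x)$ contains $M$. Item (1) then follows from Proposition \ref{proj} and the case $r=\frac1{20}$. Item (2) follows from Lemma \ref{global}, item (3) from $M\subset L$, and item (4) from Lemma \ref{topo} with $\Omega=Q_0$.

The last assertion follows from item (5). Indeed, projecting a subset of a $b$-Lipschitz graph onto its base divides its measure by at most $\sqrt{1+b^2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{single}]
Let $M_j$ be the set constructed above for $\epsilon/j$. Fix an integer $\ell>10\Lambda+10$ and put $z_j=j\ell e_1$. Let $M^*$ be obtained from $\R^n$ by replacing $Q_0+z_j$ with $M_j+z_j$ for each $j\geq1$. We regard $M^*\subset\R^{n+1}$ as a subset of $\R^N$.

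If $r\leq\frac1{20}$, then in $B_{\Lambda r}(x)$ the set $M^*$ coincides with a pattern set built from a single $M_j$. So items (1)--(4) hold at these scales.

Let $r>\frac1{20}$. Take a cube $\Omega$, made of cells and of side at most $Cr$, such that the part of $M^*$ above $\Omega$ contains $M^*\cap B_r(x)$. This part lies in $B_{Cr}(x)$. The piece of $M^*$ above each cell has measure between $c$ and $C$ and diameter at most $C$, which gives (1). Item (3) holds because $|x_{n+1}|\leq\epsilon/40$ on $M^*$. Item (4) follows from Lemma \ref{topo}.

For (2), attach to a modified cell the number $\mathbf c(u(\cdot+z_j))$, computed for $M_j$, and to any other cell the average of $u$ over it. By Lemma \ref{global} and \eqref{trace}, the $L^1$ distance from $u$ to this number, on each piece, is at most $C$ times the $\omega$-measure of the piece. No two modified cells are neighbors. So, by Lemma \ref{contact} and \eqref{trace}, the numbers of neighboring cells differ by at most $C$ times the $\omega$-measure of the two pieces. Now apply \eqref{disc} with cubes of side $1$.

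Finally, let $x_j\in M_j+z_j$ be the point corresponding to $F(\frac12,\dots,\frac12)\in T_0$. It lies above the center of its cell, so $M^*\cap B_{1/4}(x_j)\subset M_j+z_j$. An orthogonal projection of $\R^N$ onto an $n$-plane has a nontrivial kernel in $\R^{n+1}$. Its restriction to $\R^{n+1}$ is therefore a projection onto a hyperplane followed by a linear map of norm at most $1$. Hence every projection of $M^*\cap B_{1/4}(x_j)$ has measure at most $\epsilon/j$. So $M^*$ has no big projections, and thus no big pieces of Lipschitz graphs.
\end{proof}

\section{Connectivity and Lipschitz graphs}\label{Top}

The holes of $M$ obstruct connectivity only in dimension $n-1$. We now check that every such example must fail to be linearly $(n-1)$-connected. In this section, constants may depend on all the data in Proposition \ref{sharp}.

\begin{proof}[Proof of Proposition \ref{sharp}]
By Theorems \ref{thA} and \ref{thDS}, $M$ is uniformly rectifiable and it suffices to find big projections. Let $\lambda\geq1$ be the connectivity constant, and let $\zeta>0$ be small.

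Fix $x\in M$ and $0<r\leq\diam M$. Uniformly rectifiable sets satisfy the bilateral weak geometric lemma \cite[Theorem I.2.4]{DS1}: the balls in which $M$ is not bilaterally close to an $n$-plane obey a Carleson packing condition. Consequently there are a point $x'\in M\cap B_{r/2}(x)$, a radius $\rho$ with $c(\zeta)r\leq\rho\leq r/(2\lambda)$, and an $n$-plane $V$, such that inside $B_\rho(x')$ each of $M$ and $V$ lies within $\zeta\rho$ of the other.

Let $Q\subset V$ be an $n$-cube of diameter $\rho$, centered at the point of $V$ nearest to $x'$. Triangulate $\partial Q$ with mesh at most $\zeta\rho$, and send each vertex to a point of $M$ within distance $\zeta\rho$. Using linear $(n-2)$-connectivity, extend this map over the skeleta of dimensions $1,\dots,n-1$. We obtain a continuous map $f:\partial Q\to M$ with $|f(y)-y|\leq C\zeta\rho$, where $C$ does not depend on $\zeta$.

For $\zeta$ small, $f(\partial Q)\subset B_\rho(x')$. Linear $(n-1)$-connectivity then extends $f$ to a map $Q\to M\cap B_{\lambda\rho}(x')\subset M\cap B_r(x)$. Let $\pi$ be the projection onto $V$. The map $\pi\circ f$ moves the points of $\partial Q$ by at most $C\zeta\rho$. So, for $\zeta$ small, it has degree one at every point of the concentric cube of half the size. Thus $\Hn(\pi(M\cap B_r(x)))\geq cr^n$.
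\end{proof}

\begin{remark}
Theorem \ref{main} shows that the $\alpha$-numbers of Theorem \ref{thM} carry information that the Jones numbers do not, even under a Poincar\'e inequality. To see this, suppose that $M\subset\R^{n+1}$ is regular, rectifiable and satisfies a $(1,2)$-Poincar\'e inequality. Suppose also that, for some unit vector $e$, the average of $|\nu-e|^2$ over a large multiple of $B_r(x)$ is at most $\epsilon^2$. The tangential gradient of $\langle\cdot,e\rangle$ has length at most $|\nu-e|$. The pointwise maximal function estimate of \cite[Theorem 3.2]{HK} then places all of $M\cap B_r(x)$, except for measure $C\epsilon r^n$, on a graph of slope $C\sqrt\epsilon$. This is essentially the argument of Semmes \cite{Se1}. So small oscillation of the normal in one ball yields a Lipschitz graph, whereas small Jones numbers in all balls do not.
\end{remark}

\begin{remark}
The map $\Phi$ exhibits $M$ as a topological $n$-cube from which disjoint flat boxes have been removed. We do not claim that $\Phi$ is bi-Lipschitz, and we do not know whether our sets lie in bi-Lipschitz images of an $n$-plane with uniform constants.
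\end{remark}

\begin{thebibliography}{MTW}

\bibitem[Az]{Az} J. Azzam, \emph{Poincar\'e inequalities and uniform rectifiability}, Rev. Mat. Iberoam. \textbf{37} (2021); arXiv:1908.06420.

\bibitem[AS]{AS} J. Azzam and R. Schul, \emph{Hard Sard: quantitative implicit function and extension theorems for Lipschitz maps}, Geom. Funct. Anal. \textbf{22} (2012), 1062--1123.

\bibitem[Da]{Da} G. David, \emph{Morceaux de graphes lipschitziens et int\'egrales singuli\`eres sur une surface}, Rev. Mat. Iberoam. \textbf{4} (1988), 73--114.

\bibitem[DJ]{DJ} G. David and D. Jerison, \emph{Lipschitz approximation to hypersurfaces, harmonic measure, and singular integrals}, Indiana Univ. Math. J. \textbf{39} (1990), 831--845.

\bibitem[DS1]{DS1} G. David and S. Semmes, \emph{Analysis of and on uniformly rectifiable sets}, Math. Surveys Monogr., vol. 38, Amer. Math. Soc., 1993.

\bibitem[DS2]{DS2} G. David and S. Semmes, \emph{Quantitative rectifiability and Lipschitz mappings}, Trans. Amer. Math. Soc. \textbf{337} (1993), 855--889.

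\bibitem[DT]{DT} G. David and T. Toro, \emph{Reifenberg parameterizations for sets with holes}, Mem. Amer. Math. Soc. \textbf{215} (2012), no. 1012.

\bibitem[EG]{EG} S. Eriksson-Bique and J. Gong, \emph{Almost uniform domains and Poincar\'e inequalities}, Trans. London Math. Soc. \textbf{8} (2021), 243--298.

\bibitem[HK]{HK} P. Haj{\l}asz and P. Koskela, \emph{Sobolev met Poincar\'e}, Mem. Amer. Math. Soc. \textbf{145} (2000), no. 688.

\bibitem[HeK]{HeK} J. Heinonen and P. Koskela, \emph{Quasiconformal maps in metric spaces with controlled geometry}, Acta Math. \textbf{181} (1998), 1--61.

\bibitem[HW]{HW} W. Hurewicz and H. Wallman, \emph{Dimension theory}, Princeton Univ. Press, 1941.

\bibitem[HVV]{HVV} M. Hyde, M. Villa and I. Y. Violo, \emph{Any uniformly rectifiable set is contained in a set with Poincar\'e inequality}, arXiv:2611.03153.

\bibitem[Ke]{Ke} S. Keith, \emph{Modulus and the Poincar\'e inequality on metric measure spaces}, Math. Z. \textbf{245} (2003), 255--292.

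\bibitem[MTW]{MTW} J. M. Mackay, J. T. Tyson and K. Wildrick, \emph{Modulus and Poincar\'e inequalities on non-self-similar Sierpi\'nski carpets}, Geom. Funct. Anal. \textbf{23} (2013), 985--1034.

\bibitem[M1]{M1} J. Merhej, \emph{On the geometry of rectifiable sets with Carleson and Poincar\'e-type conditions}, arXiv:1510.05056.

\bibitem[M2]{M2} J. Merhej, \emph{Poincar\'e-type inequalities and finding good parameterizations}, arXiv:1605.07655.

\bibitem[Or]{Or} T. Orponen, \emph{Plenty of big projections imply big pieces of Lipschitz graphs}, Invent. Math. \textbf{226} (2021), 653--709.

\bibitem[Se1]{Se1} S. Semmes, \emph{Chord-arc surfaces with small constant. I}, Adv. Math. \textbf{85} (1991), 198--223.

\bibitem[Se2]{Se2} S. Semmes, \emph{Finding curves on general spaces through quantitative topology, with applications to Sobolev and Poincar\'e inequalities}, Selecta Math. (N.S.) \textbf{2} (1996), 155--295.

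\end{thebibliography}

\end{document}
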